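\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\I}{I_{\gamma,t}}
\newcommand{\Ss}{S_{\gamma,t}^*}
\newcommand{\uin}[1]{u_{#1}^{\mathrm{in}}}
\newcommand{\tn}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}

\begin{document}

\begin{center}
{\Large\bf
A short proof of the well-posedness \\
of the initial boundary value problem \\[0.5ex]
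for degenerate hyperbolic systems with a localized term
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iguchi and Takayama proved that a degenerate hyperbolic system with a localized term, which comes from the motion of a hanging string, is well-posed in weighted Sobolev spaces.
We give a short proof of their theorem.
A multiplier identity shows that, after integration in time, the localized term is of lower order.
The solution is then obtained from the classical finite energy solution by the contraction principle, with no regularization of the system and no smoothing of its coefficients.
The proof needs less of the coefficient of the localized term and gives one more time derivative at the boundary.
\end{abstract}

\section{Introduction}
This paper is about the initial boundary value problem
\begin{equation}\label{P}
\begin{cases}
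 \ddot u=(A(s,t)u')'+Q(s,t)u'(1,t)+f(s,t) &\mbox{in}\quad (0,1)\times(0,T), \\
 u=0 &\mbox{on}\quad \{s=1\}\times(0,T), \\
 (u,\dot u)|_{t=0}=(\uin0,\uin1) &\mbox{in}\quad (0,1)
\end{cases}
\end{equation}
for a function $u$ with values in $\mathbb{R}^N$.
A dot stands for $\dt$ and a prime for $\ds$.
The coefficients are $N\times N$ matrices, and $A$ is symmetric and comparable to $s\,\mathrm{Id}$, so that nothing is prescribed at $s=0$.
Iguchi and Takayama \cite[Theorem 2.3]{IT} proved that \eqref{P} is well-posed in weighted Sobolev spaces of every order $m\geq2$.
Combining this theorem with estimates for the tension, they solved the linearized equations of an inextensible hanging string \cite[Theorem 2.8]{IT} and later the nonlinear equations \cite{IT3}.
Our aim is a short proof of the theorem on \eqref{P}, including its estimate and the stated dependence of the constants.
We do not revisit the applications.

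\medskip
The problem has two unusual features.
The first is the degeneracy, for which suitable weights are known from Reeken \cite{Reeken}, Preston \cite{Preston}, and Takayama \cite{Takayama}.
The second is the localized term $Qu'(1,t)$, which at a fixed time is not controlled by the natural energy.
In \cite{IT} it is handled by a modified second order energy and by adding $\varepsilon s\dot u'$ to the system, which produces boundary regularity of size $\varepsilon^{-1/2}$.
The regularized problem with smooth coefficients is solved by the general theory of hyperbolic boundary value problems on a disc.
One then removes $\varepsilon$ and the smoothness assumptions in four steps.
These use corrections of the data in the manner of Rauch and Massey \cite{RM}, a compactness argument, and a separate proof of strong continuity in time.

\medskip
Our starting point is that the boundary regularity is already present for $\varepsilon=0$.
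Indeed, for $z$ vanishing at $s=1$, the multiplier $Az'$ gives
\begin{equation}\label{Rellich}
\begin{aligned}
\tfrac12|(Az')(1,t)|^2
&=\frac{\dd}{\dd t}(\dot z,Az')_{L^2}-(\dot z,\dot Az')_{L^2}+\tfrac12(\dot z,A'\dot z)_{L^2} \\
&\quad\;-(\ddot z-(Az')',Az')_{L^2}.
\end{aligned}
\end{equation}
Hence the energy controls $z'(1,\cdot)$ in $L^2(0,T)$, whereas a forcing term is needed only in $L^1(0,T;L^2)$.
The gap between these two exponents makes the localized term a small perturbation and reduces \eqref{P} to the case $Q=O$.
We solve that case by induction on the order of regularity, working with the given coefficients throughout.
The only result on evolution equations that we quote is the textbook theorem on finite energy solutions \cite{LM}, and no lemma of \cite{IT} is assumed.

\medskip
The tools have well-known origins.
Identities of Rellich type such as \eqref{Rellich} underlie the hidden regularity of Lasiecka, Lions, and Triggiani \cite{LLT}; for degenerate wave equations see Alabau-Boussouira, Cannarsa, and Leugering \cite{ACL} and Yang and Sun \cite{YS}.
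Absorbing a term that is small only after integration in time is the idea of the Miyadera--Voigt perturbation theorem \cite[Section III.3]{EN}.
Our iteration on $u'(1,\cdot)$ is modeled on the one used for $\varepsilon>0$ in \cite[Proposition 6.2]{IT}.
Coupling a time-differentiated hyperbolic equation with an elliptic one is a classical way to higher regularity; see Dafermos and Hrusa \cite{DH} and Kato \cite{Kato}.

\medskip
The paper is arranged as follows.
Section \ref{sect:result} states the theorem.
Section \ref{sect:pre} treats the weighted spaces and the operator $u\mapsto(Au')'$, and Section \ref{sect:CC} formulates the compatibility conditions.
Section \ref{sect:EE} contains the energy and boundary estimates.
In Section \ref{sect:exist} we construct the solution, first for $Q=O$ and then in general.

\medskip
\noindent
{\bf Notation}. \
$L^p$ and $H^k$ refer to the interval $(0,1)$ unless another domain is shown.
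Matrices carry the operator norm, and $N$ is fixed.
The constants $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on the orders of the spaces involved.
The constant $C_0$ depends only on $m$ and $M_0$, while $C_1$ and $\gamma_1\geq1$ may depend on $M_1$ as well.
Each of them may be enlarged finitely many times.
We write $x\vee y=\max\{x,y\}$ and $x_+=x\vee0$.

\section{Main result}\label{sect:result}
We use the spaces and norms of \cite{IT}.
For integers $0\leq l\leq k$, the Hilbert space $X^k$ and its time dependent versions are given by
\begin{gather*}
\|u\|_{X^k}^2=\sum_{j=0}^k\|s^{(j-k/2)_+}\ds^ju\|_{L^2}^2, \\
\X_T^{k,l}=\bigcap_{j=0}^lC^j([0,T];X^{k-j}), \qquad
\tn{u(t)}_{k,l}^2=\sum_{j=0}^l\|\dt^ju(t)\|_{X^{k-j}}^2.
\end{gather*}
The index $l$ is dropped when $l=k$.
For a function $y$ of time and $\gamma>0$, let
\begin{gather*}
|y|_{L_\gamma^2(0,t)}^2=\int_0^t\ee^{-2\gamma t'}|y(t')|^2\dd t', \qquad
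|y|_{H_\gamma^k(0,t)}^2=\sum_{j=0}^k|\dt^jy|_{L_\gamma^2(0,t)}^2, \\
\I(y)=\sup_{0\leq t'\leq t}\ee^{-\gamma t'}|y(t')|+\sqrt\gamma\,|y|_{L_\gamma^2(0,t)}, \\
\Ss(y)=\sup\biggl\{\Bigl|\int_0^t\ee^{-2\gamma t'}y(t')\varphi(t')\dd t'\Bigr| \,;\, \I(\varphi)\leq1\biggr\}.
\end{gather*}
The last two norms are monotone in $|y|$, and by definition
\begin{equation}\label{dual}
\Ss(y)\leq\|y\|_{L^1(0,t)}, \qquad
\Ss(y)\leq\gamma^{-1/2}|y|_{L_\gamma^2(0,t)}\leq\gamma^{-1}\I(y).
\end{equation}
For $n\geq2$, let $\F_T^n$ be the space of those $f\in\X_T^{n-2}$ for which $\dt^{n-1}f\in L^1(0,T;L^2)$, and put
\[
F_{\gamma,t}^n(f)=\I(\tn{f}_{n-2})+\Ss(\|\dt^{n-1}f\|_{L^2}).
\]
We also set $\F_T^1=L^1(0,T;L^2)$ and $\tn{\cdot}_{-1}=0$, so that $F_{\gamma,t}^1(f)=\Ss(\|f\|_{L^2})$.

The following assumption is in force for the rest of the paper.
Derivatives in it are taken in the sense of distributions, and the bounds are required almost everywhere.

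\begin{assumption}\label{ass}
The integer $m$ is at least $2$, and $T,M_0,M_1$ are positive.
\begin{enumerate}
\item[\rm(i)]
$A$ is symmetric, $A'\in\X_T^{m-2}\cap\X_T^{2,1}$, $Q\in\X_T^{m-2}$, and
\[
\begin{cases}
 M_0^{-1}s\,\mathrm{Id}\leq A(s,t)\leq M_0s\,\mathrm{Id}, \quad |A'(s,t)|\leq M_0, \quad |\dot A'(s,t)|\leq M_1, \\
 \tn{Q(t)}_{m-2}\leq M_0, \quad \|\dt^{m-1}Q(t)\|_{L^2}\leq M_1.
\end{cases}
\]
\item[\rm(ii)]
If $m\geq3$, then also
\[
\tn{A'(t)}_{m-2}+\tn{A'(t)}_{2,1}\leq M_0, \qquad
\|\dt^2A'(t)\|_{X^1}+\|\dt^{m-1}A'(t)\|_{L^2}\leq M_1.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{Th}
Under Assumption \ref{ass}, let $(\uin0,\uin1,f)\in X^m\times X^{m-1}\times\F_T^m$ be compatible up to order $m-1$ (Definition \ref{def:CC}).
Then \eqref{P} has exactly one solution $u\in\X_T^m$.
It satisfies $u'(1,\cdot)\in H^{m-1}(0,T)$ and
\begin{equation}\label{Est}
\I(\tn{u}_m)+|u'(1,\cdot)|_{H_\gamma^{m-1}(0,t)}
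\leq C_0\bigl\{\|\uin0\|_{X^m}+\|\uin1\|_{X^{m-1}}+F_{\gamma,t}^m(f)\bigr\}
\end{equation}
for all $t\in[0,T]$ and $\gamma\geq\gamma_1$, where $C_0=C_0(m,M_0)$ and $\gamma_1=\gamma_1(m,M_0,M_1)$.
\end{theorem}

\begin{remark}
Assumptions 2.1 and 2.2 of \cite{IT} imply Assumption \ref{ass} with the same constants, so Theorem \ref{Th} contains \cite[Theorem 2.3]{IT}.
The bound on $s^{1/2}|Q|$ imposed there is not needed, and for $m=2$ it suffices that $Q$ and $\dot Q$ lie in $L^\infty(0,T;L^2)$.
The boundary term in \eqref{Est} appears in \cite{IT} only with the factor $\sqrt\varepsilon$.
\end{remark}

\section{Properties of the weighted Sobolev spaces}\label{sect:pre}
Clearly $\|u\|_{X^k}\leq\|u\|_{X^{k+1}}$ and $|u'(1)|\lesssim\|u\|_{X^2}$.
Let $V=\{\varphi\in X^1\,;\,\varphi(1)=0\}$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{log}
|\varphi(s)|\leq|\log s|^{1/2}\|s^{1/2}\varphi'\|_{L^2} \quad\mbox{for}\quad \varphi\in V,
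\end{equation}
so $\|s^{1/2}\varphi'\|_{L^2}$ is an equivalent norm on $V$.
Suppose that $B$ is Lipschitz with $B(0)=O$ and that $u\in X^2$.
Then $Bu'\in H^1$, and $(Bu')(0)=0$ because $s^{-1}Bu'\in L^2$.
Thus $Bu'=O(s^{1/2})$, and \eqref{log} yields Green's formula
\begin{equation}\label{Green}
((Bu')',\varphi)_{L^2}=-(Bu',\varphi')_{L^2} \quad\mbox{for}\quad \varphi\in V.
\end{equation}

Let $(\M g)(s)=\int_0^1g(\theta s)\dd\theta$ be the averaging operator of \cite{IT1}.
On the unit disc $D\subset\mathbb{R}^2$ put $u^\sharp(x)=u(|x|^2)$.
Part (i) of the next lemma is from \cite{IT1} and part (iii) is due to Takayama \cite[Proposition 3.2]{Takayama}; we include proofs.

\begin{lemma}\label{lem:X}
The following hold for every integer $k\geq0$.
\begin{enumerate}
\item[\rm(i)] $\|\M g\|_{X^k}\leq2\|g\|_{X^k}$.
\item[\rm(ii)] $\|u\|_{X^{k+2}}\simeq|u(1)|+\|u'\|_{X^k}+\|su''\|_{X^k}$.
\item[\rm(iii)] $u\mapsto u^\sharp$ is an isomorphism of $X^k$ onto the space $H_{\rm rad}^k(D)$ of radial functions in $H^k(D)$.
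\end{enumerate}
\end{lemma}

\begin{proof}
A change of variables gives $\|g(\theta\,\cdot)\|_{X^k}\leq\theta^{-1/2}\|g\|_{X^k}$ for $0<\theta\leq1$, whence (i).
Part (ii) is read off from $\ds^j(su'')=s\ds^{j+2}u+j\ds^{j+1}u$ and
\[
\|u\|_{X^{k+2}}^2=\|u\|_{L^2}^2+\|u'\|_{X^k}^2+\|s^{k/2+1}\ds^{k+2}u\|_{L^2}^2.
\]

For $k=0,1$, part (iii) follows from $\|u^\sharp\|_{L^2(D)}^2=\pi\|u\|_{L^2}^2$ and $\|\nabla u^\sharp\|_{L^2(D)}^2=4\pi\|s^{1/2}u'\|_{L^2}^2$, since a point is removable for $H^1(D)$.
We pass from $k$ to $k+2$, for scalar functions.
The equation $(su')'=g$ is solved by $u'=\M g$, $su''=g-\M g$.
So by (i) and (ii), $u\mapsto((su')',u(1))$ is an isomorphism $X^{k+2}\to X^k\times\mathbb{R}$.
By elliptic regularity, $U\mapsto(\frac14\Delta U,U|_{\partial D})$ is an isomorphism $H_{\rm rad}^{k+2}(D)\to H_{\rm rad}^k(D)\times\mathbb{R}$.
By \eqref{Green} and the case $k=1$, these two Dirichlet problems have the same weak formulation.
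Their solutions therefore correspond under $\sharp$.
\end{proof}

\begin{lemma}\label{lem:calc}
All indices below are non-negative integers.
\begin{enumerate}
\item[\rm(i)]
If $p,l\geq k$ and $p+l\geq k+2$, then $\|bv\|_{X^k}\lesssim\|b\|_{X^p}\|v\|_{X^l}$.
If moreover $l>k$, then $\|bv\|_{X^k}\lesssim\|b\|_{X^p}\|v\|_{X^l}^{1/2}\|v\|_{X^{l-1}}^{1/2}$.
\item[\rm(ii)]
If $k\geq2$ and $b\in X^k$ is symmetric with $b\geq M_0^{-1}\mathrm{Id}$, then $\|b^{-1}\|_{X^k}$ is bounded in terms of $k$, $M_0$, and $\|b\|_{X^k}$.
\item[\rm(iii)]
Given $w_j\in X^{n-j}$ for $0\leq j\leq n$, there is $w\in\X_T^n$ with $\dt^jw(0)=w_j$ for these $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the disc.
In two dimensions, multiplication is bounded from $H^p\times H^r$ to $H^k$ for real $p,r\geq k\geq0$ with $p+r>k+1$; see \cite[Theorem 8.3.1]{Hormander}.
Taking $r=l$, or taking $r=l-\frac12$ and interpolating, we get (i).
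Part (ii) is the usual fact that $H^k(D)$, $k\geq2$, is stable under composition with smooth functions.
For (iii), extend $w_j^\sharp$ to a radial function $W_j\in H^{n-j}(\mathbb{R}^2)$.
Choose $\chi\in C_0^\infty(\mathbb{R})$ equal to $1$ near $0$, let $\Lambda=(1-\Delta)^{1/2}$, and let $w^\sharp$ be the restriction to $D$ of $\sum_j\frac{t^j}{j!}\chi(t\Lambda)W_j$.
Since $|\dt^i(t^j\chi(t\lambda))|\lesssim\lambda^{i-j}$ for $\lambda\geq1$, Plancherel's theorem and dominated convergence give $w\in\X_T^n$.
\end{proof}

We now put $L_i(t)u=((\dt^iA)u')'$ and $L=L_0$.
As $A$ vanishes at $s=0$,
\begin{equation}\label{Li}
L_iu=(\dt^iA')u'+(\M\dt^iA')su''.
\end{equation}

\begin{lemma}\label{lem:L}
Let $i$ and $k$ be non-negative integers.
\begin{enumerate}
\item[\rm(i)]
If $i+k\leq m-2$, then $L_i(t)\colon X^{k+i+2}\to X^k$ has norm at most $C_0$ and is norm continuous in $t$.
If moreover $i\geq1$, then $\|L_iu\|_{X^k}\leq C_0\|u\|_{X^{k+i+2}}^{1/2}\|u\|_{X^{k+i+1}}^{1/2}$.
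\item[\rm(ii)]
If $1\leq i\leq m-1$, then $\|L_iu\|_{L^2}\leq C_1\|u\|_{X^{i+1}}$.
\item[\rm(iii)]
If $k\leq m-2$, then $L(t)\colon X^{k+2}\cap V\to X^k$ is bijective, and its inverse has norm at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we estimate \eqref{Li} by Lemmas \ref{lem:X} and \ref{lem:calc} (i).
In (i) take $p=((m-2)\vee2)-i$ and $l=k+i$.
Then $\dt^iA'\in C([0,T];X^p)$, with norm at most $M_0$ if $m\geq3$.
If $m=2$, then $i=k=0$ and the bound comes from $|A'|\leq M_0$.
In (ii) use $|\dot A'|\leq M_1$ for $i=1$, $(p,l)=(1,1)$ for $i=2$, and $(p,l)=(0,2)$ for $i\geq3$.

For (iii), let $A_0=A/s=\M A'$.
Integrating from $s=0$, we see that the only possible solution of $Lu=g$ in $X^2\cap V$ is given by
\[
u(1)=0, \qquad u'=A_0^{-1}\M g, \qquad\mbox{and then}\qquad su''=A_0^{-1}(g-A'u').
\]
Multiplication by $A'$ or by $A_0^{-1}$ has norm at most $C_0$ on $X^k$.
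For $k=0$ this follows from the pointwise bounds, and for $k\geq1$ from $\|A'\|_{X^{k\vee2}}\leq M_0$ and Lemma \ref{lem:calc}.
Lemma \ref{lem:X} (ii) now shows that $\|u\|_{X^{k+2}}\leq C_0\|g\|_{X^k}$.
\end{proof}

The derivatives $\dt^iA$ are bounded for $i\leq m-1$.
Hence for $w\in C^j([0,T];X^2)$ and $i+j\leq m-1$ we have, in the sense of distributions,
\begin{equation}\label{Leibniz}
\dt^j(L_iw)=\sum_{r=0}^j\binom jrL_{i+r}\dt^{j-r}w.
\end{equation}
Applying Lemma \ref{lem:L} (i) to each term, we find that if $0\leq l\leq n-3$, $n\leq m$, and $w\in\X_T^{n,l}$, then
\begin{equation}\label{L1}
L_1w\in\X_T^{n-3,l}, \qquad \tn{L_1w}_{n-3,l}\leq C_0\tn{w}_{n,l}^{1/2}\tn{w}_{n-1,l}^{1/2}.
\end{equation}

\begin{lemma}\label{lem:inv}
If $0\leq l\leq k\leq m-2$ and $g\in\X_T^{k,l}$, then $w(t)=L(t)^{-1}g(t)$ belongs to $\X_T^{k+2,l}$, and $\tn{w(t)}_{k+2,l}\leq C_0\tn{g(t)}_{k,l}$.
\end{lemma}

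\begin{proof}
We use induction on $l$, for all $k$ at once.
The case $l=0$ is contained in Lemma \ref{lem:L}.
Let $g\in\X_T^{k,l+1}$ with $k\geq l+1$, so that $w\in\X_T^{k+2,l}$ by hypothesis.
In the identity
\[
L(t+h)(w(t+h)-w(t))=g(t+h)-g(t)-(L(t+h)-L(t))w(t),
\]
the right-hand side divided by $h$ converges in $L^2$, because $A'\in C^1([0,T];X^1)$ and $w(t)\in X^3$.
Thus $\dot w=L^{-1}(\dot g-L_1w)$.
By \eqref{L1}, $\dot g-L_1w\in\X_T^{k-1,l}$, with norm at most $C_0\tn{g}_{k,l+1}$ at each time.
A second use of the hypothesis gives $\dot w\in\X_T^{k+1,l}$ with the required bound.
\end{proof}

\section{Initial values and compatibility conditions}\label{sect:CC}
Let $1\leq n\leq m$ and $(\uin0,\uin1,f)\in X^n\times X^{n-1}\times\F_T^n$.
For $0\leq j\leq n-2$ define
\begin{equation}\label{rec}
\uin{j+2}=\sum_{i=0}^j\binom ji\bigl\{L_i(0)\uin{j-i}+(\dt^iQ)|_{t=0}(\uin{j-i})'(1)\bigr\}+\dt^jf(0).
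\end{equation}
Lemma \ref{lem:L} (i) with $k=n-j-2$ and induction on $j$ give
\begin{equation}\label{IV}
\sum_{j=0}^n\|\uin j\|_{X^{n-j}}\leq C_0\bigl(\|\uin0\|_{X^n}+\|\uin1\|_{X^{n-1}}+\tn{f(0)}_{n-2}\bigr).
\end{equation}

\begin{definition}\label{def:CC}
The data are compatible up to order $n-1$ if $\uin j(1)=0$ for $0\leq j\leq n-1$.
\end{definition}

These are the conditions of \cite[Definition 4.2]{IT}.
By \eqref{Leibniz}, a solution $u\in\X_T^n$ of \eqref{P} satisfies $\dt^ju(0)=\uin j$ for $0\leq j\leq n$.
In particular, its data are always compatible up to order $n-1$.

\section{Energy estimates}\label{sect:EE}
We begin with a form of Gronwall's inequality; compare Iguchi and Lannes \cite[Lemma 2.16]{IL}.

\begin{lemma}\label{lem:Gr}
Let $E\geq0$ be absolutely continuous and $g\geq0$ integrable on $[0,T]$.
If $\dot E\leq\gamma E+2gE^{1/2}$, then $\I(E^{1/2})\leq2E(0)^{1/2}+8\Ss(g)$.
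In particular, for an absolutely continuous function $w$ with values in a Hilbert space,
\begin{equation}\label{Gr}
\I(\|w\|)\leq2\|w(0)\|+8\Ss(\|\dot w\|).
\end{equation}
\end{lemma}

\begin{proof}
Write $I=\I(E^{1/2})$ and integrate $\frac{\dd}{\dd t}(\ee^{-2\gamma t}E)+\gamma\ee^{-2\gamma t}E\leq2\ee^{-2\gamma t}gE^{1/2}$.
The square of each of the two terms of $I$ is then at most $E(0)+2I\Ss(g)$.
Hence $I^2\leq4E(0)+8I\Ss(g)$, which implies the claim.
\end{proof}

Consider the problem without the localized term:
\begin{equation}\label{P0}
\ddot u=Lu+f, \qquad u|_{s=1}=0, \qquad (u,\dot u)|_{t=0}=(\uin0,\uin1).
\end{equation}
Let $a(t;\psi,\varphi)=(A(t)\psi',\varphi')_{L^2}$.
For $u\in\X_T^1$ we understand the equation as
\begin{equation}\label{weak}
\frac{\dd}{\dd t}(\dot u,\varphi)_{L^2}+a(t;u,\varphi)=(f,\varphi)_{L^2} \quad\mbox{for all}\quad \varphi\in V.
\end{equation}
By \eqref{Green}, this agrees with the usual meaning when $u\in\X_T^2$.

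\begin{proposition}\label{prop:BEE}
For $(\uin0,\uin1,f)\in V\times L^2\times\F_T^1$, problem \eqref{P0} has a unique solution $u\in\X_T^1$.
For $\gamma\geq\gamma_1$ it satisfies
\[
\I(\tn{u}_1)\leq C_0\bigl\{\|\uin0\|_{X^1}+\|\uin1\|_{L^2}+\Ss(\|f\|_{L^2})\bigr\}.
\]
\end{proposition}

\begin{proof}
We quote the following from Lions and Magenes \cite[Chapter 3, Section 8]{LM}.
Let $V\subset H$ be separable Hilbert spaces, the inclusion being dense and continuous.
Let $a(t;\cdot,\cdot)$ be symmetric, bounded, uniformly coercive forms on $V$ such that $t\mapsto a(t;\psi,\varphi)$ is $C^1$ for all $\psi,\varphi\in V$.
Then, for initial data in $V\times H$ and $f\in L^2(0,T;H)$, equation \eqref{weak} has a unique solution $u\in C([0,T];V)\cap C^1([0,T];H)$.
Its energy $E=\|\dot u\|_H^2+a(t;u,u)$ is absolutely continuous, with $\dot E=\dot a(t;u,u)+2(f,\dot u)_H$.

Take $H=L^2$.
Coercivity follows from \eqref{log}.
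The form is $C^1$ in $t$ by dominated convergence, since $\dot A$ is continuous and $|\dot A|\leq M_1s$.
Moreover, $C_0^{-1}\tn{u}_1^2\leq E\leq C_0\tn{u}_1^2$ and $\dot E\leq M_0M_1E+2\|f\|_{L^2}E^{1/2}$.
Lemma \ref{lem:Gr} gives the estimate for $\gamma\geq M_0M_1$.
By this estimate and \eqref{dual}, the result extends by density to $f\in L^1(0,T;L^2)$.
\end{proof}

The next lemma is the key to the localized term.

\begin{lemma}\label{lem:trace}
If $z\in\X_T^2$ vanishes at $s=1$, then for $\gamma\geq\gamma_1$,
\[
|z'(1,\cdot)|_{L_\gamma^2(0,t)}\leq C_0\bigl\{\I(\tn{z}_1)+\Ss(\|\ddot z-Lz\|_{L^2})\bigr\}.
\]
\end{lemma}

\begin{proof}
Since $Az'\in H^1$ vanishes at $s=0$, we have $(Lz,Az')_{L^2}=\frac12|(Az')(1,t)|^2$.
Also,
\[
(\ddot z,Az')_{L^2}=\frac{\dd}{\dd t}(\dot z,Az')_{L^2}-(\dot z,\dot Az')_{L^2}-(\dot z,A\dot z')_{L^2}.
\]
Here $-2(\dot z,A\dot z')_{L^2}=(\dot z,A'\dot z)_{L^2}$, because $A$ is symmetric and $\dot z\cdot A\dot z$ vanishes at both ends by \eqref{log}.
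This proves \eqref{Rellich}.
Multiply it by $\ee^{-2\gamma t}$, integrate in time, and integrate the first term on the right by parts.
Using $\|Az'\|_{L^2}\leq M_0\|z\|_{X^1}$ and $\|\dot Az'\|_{L^2}\leq M_1\|z\|_{X^1}$, we obtain
\[
|z'(1,\cdot)|_{L_\gamma^2(0,t)}^2
\leq C_0\Bigl(1+\frac{1+M_1}{\gamma}\Bigr)\I(\tn{z}_1)^2+C_0\I(\tn{z}_1)\Ss(\|\ddot z-Lz\|_{L^2}).
\]
It remains to take $\gamma\geq1+M_1$.
\end{proof}

\begin{proposition}\label{prop:trace}
If $u\in\X_T^m$ solves \eqref{P0} with $f\in\F_T^m$, then $u'(1,\cdot)\in H^{m-1}(0,T)$, and for $\gamma\geq\gamma_1$,
\[
|u'(1,\cdot)|_{H_\gamma^{m-1}(0,t)}\leq C_0\bigl\{\I(\tn{u}_m)+\Ss(\|\dt^{m-1}f\|_{L^2})\bigr\}.
\]
\end{proposition}

\begin{proof}
For $j\leq m-2$ we have $|\dt^ju'(1,t)|\lesssim\tn{u(t)}_m$, so only the highest derivative needs an argument.
Put $z=\dt^{m-2}u\in\X_T^2$ and
\[
g=\ddot z-Lz=\dt^{m-2}f+\sum_{i=1}^{m-2}\binom{m-2}{i}L_i\dt^{m-2-i}u.
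\]
Lemma \ref{lem:L} (ii) gives $\|\dot g\|_{L^2}\leq\|\dt^{m-1}f\|_{L^2}+C_1\tn{u}_m$.
Denote by $z_h$ and $g_h$ the forward difference quotients in time with step $h>0$.
Since $|\dot A'|\leq M_1$,
\[
\|\ddot z_h-Lz_h\|_{L^2}\leq\|g_h\|_{L^2}+C_1\|z(\cdot+h)\|_{X^2}.
\]
Fix $t<T$ and apply Lemma \ref{lem:trace} to $z_h$ on $[0,t]$.
As $h\to0$, we have $z_h\to\dot z$ in $\X_t^1$ and $g_h\to\dot g$ in $L^1(0,t;L^2)$.
By \eqref{dual}, therefore,
\[
\limsup_{h\to0}|z_h'(1,\cdot)|_{L_\gamma^2(0,t)}
\leq(C_0+C_1\gamma^{-1})\I(\tn{u}_m)+C_0\Ss(\|\dt^{m-1}f\|_{L^2}).
\]
So $z'(1,\cdot)\in H^1(0,t)$, and its derivative obeys the same bound.
Take $\gamma\geq C_1$, and let $t\to T$ to reach the endpoint.
\end{proof}

Finally, we show that $L_1w$ and the localized term are small as forcing terms.

\begin{lemma}\label{lem:small}
Let $\gamma>0$ and $0<\eta\leq1$.
\begin{enumerate}
\item[\rm(i)]
If $2\leq n\leq m$ and $w\in\X_T^{n,n-2}$, then $L_1w\in\F_T^{n-1}$ and
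\[
F_{\gamma,t}^{n-1}(L_1w)\leq\Bigl(\eta+\frac{C_1}{\eta\gamma}\Bigr)\I(\tn{w}_{n,n-2})+\frac{C_0}{\eta}\tn{w(0)}_{n,n-2}.
\]
\item[\rm(ii)]
If $y\in H^{m-1}(0,T)$, then $Qy\in\F_T^m$ and
\[
F_{\gamma,t}^m(Qy)\leq C_1\gamma^{-1/2}|y|_{H_\gamma^{m-1}(0,t)}+C_0\sum_{j=0}^{m-2}|\dt^jy(0)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Leibniz} and Lemma \ref{lem:L} (ii), $\|\dt^{n-2}(L_1w)\|_{L^2}\leq C_1\tn{w}_{n,n-2}$.
In view of \eqref{dual}, this bounds the $\Ss$ part of $F_{\gamma,t}^{n-1}(L_1w)$.
The other part occurs only for $n\geq3$, and then \eqref{L1} and \eqref{Gr} give
\begin{gather*}
\tn{L_1w}_{n-3}\leq\eta\tn{w}_{n,n-2}+C_0\eta^{-1}\tn{w}_{n-1,n-3}, \\
\I(\tn{w}_{n-1,n-3})\leq2\tn{w(0)}_{n,n-2}+8\gamma^{-1}\I(\tn{w}_{n,n-2}).
\end{gather*}
This proves (i).
Part (ii) follows from \eqref{dual}, \eqref{Gr}, and the bounds
\[
\tn{Qy}_{m-2}\leq C_0\sum_{j=0}^{m-2}|\dt^jy|, \qquad
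\|\dt^{m-1}(Qy)\|_{L^2}\leq C_1\sum_{j=0}^{m-1}|\dt^jy|. \qedhere
\]
\end{proof}

\section{Existence of solutions}\label{sect:exist}
We first solve \eqref{P0}.
For this problem the initial values $\uin j$ are defined by \eqref{rec} with $Q=O$.

\begin{proposition}\label{prop:Q0}
Let $1\leq n\leq m$, and let $(\uin0,\uin1,f)\in X^n\times X^{n-1}\times\F_T^n$ be compatible up to order $n-1$ for \eqref{P0}.
Then \eqref{P0} has a unique solution $u\in\X_T^n$, and for $t\in[0,T]$ and $\gamma\geq\gamma_1$,
\begin{equation}\label{Est0}
\I(\tn{u}_n)\leq C_0\bigl\{\|\uin0\|_{X^n}+\|\uin1\|_{X^{n-1}}+F_{\gamma,t}^n(f)\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop:BEE} gives the case $n=1$, and uniqueness for every $n$.
Let $n\geq2$ and assume the result for $n-1$.
We shall find $v=\dot u$ from the differentiated equation and recover $u$ by inverting $L$.

\medskip\noindent
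{\bf Step 1.}
Let $\mathscr W$ be the set of $w\in\X_T^{n,n-2}$ with $\dt^jw(0)=\uin j$ for $0\leq j\leq n-2$.
It is closed, and it is non-empty by \eqref{IV} and Lemma \ref{lem:calc} (iii).
For $w\in\mathscr W$ consider
\begin{equation}\label{Pv}
\ddot v=Lv+L_1w+\dot f, \qquad v|_{s=1}=0, \qquad (v,\dot v)|_{t=0}=(\uin1,\uin2).
\end{equation}
The forcing term lies in $\F_T^{n-1}$ by Lemma \ref{lem:small} (i).
By \eqref{Leibniz} and Pascal's rule, the recurrence \eqref{rec} for this problem produces $\uin1,\ldots,\uin n$.
Its data are thus compatible up to order $n-2$, and it has a solution $v\in\X_T^{n-1}$.
Define
\[
\Phi w=L^{-1}(\dot v-f),
\]
which belongs to $\X_T^{n,n-2}$ by Lemma \ref{lem:inv}.
Differentiating $L\Phi w=\dot v-f$ at $t=0$, we get for $0\leq j\leq n-2$
\[
\sum_{i=0}^j\binom jiL_i(0)\,\dt^{j-i}(\Phi w)(0)=\uin{j+2}-\dt^jf(0)=\sum_{i=0}^j\binom jiL_i(0)\uin{j-i}.
\]
Since $\uin j\in X^2\cap V$ and $L(0)$ is injective on this space, induction on $j$ gives $\Phi w\in\mathscr W$.

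Let $w$ be the difference of two elements $w_1,w_2$ of $\mathscr W$, so that $\tn{w(0)}_{n,n-2}=0$.
The difference of the corresponding solutions of \eqref{Pv} has zero initial data and forcing term $L_1w$.
Lemma \ref{lem:inv}, the induction hypothesis, and Lemma \ref{lem:small} (i) yield
\[
I_{\gamma,T}(\tn{\Phi w_1-\Phi w_2}_{n,n-2})
\leq C_0F_{\gamma,T}^{n-1}(L_1w)
\leq C_0\Bigl(\eta+\frac{C_1}{\eta\gamma}\Bigr)I_{\gamma,T}(\tn{w}_{n,n-2}).
\]
With $\eta$ small and then $\gamma$ large, $\Phi$ is a contraction.
Let $u$ be its fixed point and $v$ the solution of \eqref{Pv} with $w=u$.

\medskip\noindent
{\bf Step 2.}
We claim that $\dot u=v$.
For $\varphi\in V$, the equation $Lu=\dot v-f$ reads $a(t;u,\varphi)=(f-\dot v,\varphi)_{L^2}$.
Differentiating this and using the weak form of \eqref{Pv}, we obtain
\[
\frac{\dd}{\dd t}a(t;u,\varphi)=a(t;v,\varphi)+\dot a(t;u,\varphi).
\]
The function $U(t)=\uin0+\int_0^tv\,\dd t'$ satisfies the same identity in place of $u$, and $U(0)=u(0)$.
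Hence $e=u-U\in C([0,T];V)$ obeys
\[
a(t;e(t),\varphi)=\int_0^t\dot a(t';e(t'),\varphi)\dd t'.
\]
The choice $\varphi=e(t)$ gives $\|e(t)\|_{X^1}\leq C_1\int_0^t\|e\|_{X^1}\dd t'$, so $e=0$.
Now $u\in C([0,T];X^n)$ and $\dot u=v\in\X_T^{n-1}$.
Therefore $u\in\X_T^n$, and $u$ solves \eqref{P0}.

\medskip\noindent
{\bf Step 3.}
Lemma \ref{lem:inv} and the induction hypothesis give
\begin{align*}
\I(\tn{u}_n)
&\leq C_0\bigl\{\I(\tn{v}_{n-1})+\I(\tn{f}_{n-2})\bigr\} \\
&\leq C_0\bigl\{\|\uin1\|_{X^{n-1}}+\|\uin2\|_{X^{n-2}}+F_{\gamma,t}^n(f)+F_{\gamma,t}^{n-1}(L_1u)\bigr\}.
\end{align*}
We bound the last term by Lemma \ref{lem:small} (i).
Choose $\eta$ depending only on $m$ and $M_0$, and then $\gamma_1$ depending also on $M_1$, so that the resulting multiple of $\I(\tn{u}_n)$ is absorbed on the left.
The remaining initial values are bounded by \eqref{IV}, and \eqref{Est0} follows.
\end{proof}

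\begin{proof}[Proof of Theorem \ref{Th}]
Let $\uin j$ be given by \eqref{rec}, now with the localized term, and set
\[
\mathscr Y=\{y\in H^{m-1}(0,T)\,;\,\dt^jy(0)=(\uin j)'(1)\mbox{ for }0\leq j\leq m-2\}.
\]
This set is closed and contains a polynomial.
For $y\in\mathscr Y$, consider \eqref{P0} with the forcing term $f+Qy\in\F_T^m$.
By the definition of $\mathscr Y$, this problem has the same initial values $\uin j$ as \eqref{P}, so its data are compatible up to order $m-1$.
Proposition \ref{prop:Q0} gives a solution $u\in\X_T^m$, and Proposition \ref{prop:trace} shows that $\Psi y=u'(1,\cdot)$ lies in $\mathscr Y$.
Together, the two propositions give
\begin{equation}\label{final}
\I(\tn{u}_m)+|\Psi y|_{H_\gamma^{m-1}(0,t)}
\leq C_0\bigl\{\|\uin0\|_{X^m}+\|\uin1\|_{X^{m-1}}+F_{\gamma,t}^m(f)+F_{\gamma,t}^m(Qy)\bigr\}.
\end{equation}
Applying the same estimate to a difference of solutions and using Lemma \ref{lem:small} (ii), we get
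\[
|\Psi y_1-\Psi y_2|_{H_\gamma^{m-1}(0,T)}\leq C_1\gamma^{-1/2}|y_1-y_2|_{H_\gamma^{m-1}(0,T)}.
\]
So $\Psi$ is a contraction for large $\gamma$.
At its fixed point $y=u'(1,\cdot)$, the function $u$ solves \eqref{P}.
For this $y$, Lemma \ref{lem:small} (ii) and \eqref{IV} give
\[
F_{\gamma,t}^m(Qy)\leq C_1\gamma^{-1/2}|y|_{H_\gamma^{m-1}(0,t)}
+C_0\bigl(\|\uin0\|_{X^m}+\|\uin1\|_{X^{m-1}}+\tn{f(0)}_{m-2}\bigr).
\]
For $\gamma\geq\gamma_1$ the first term is absorbed by the left-hand side of \eqref{final}, which proves \eqref{Est}.

For uniqueness, let $u\in\X_T^2$ solve \eqref{P} with zero data, and put $y=u'(1,\cdot)$.
Proposition \ref{prop:BEE}, Lemma \ref{lem:trace}, and \eqref{dual} give
\[
I_{\gamma,T}(\tn{u}_1)+|y|_{L_\gamma^2(0,T)}\leq C_0S_{\gamma,T}^*(\|Qy\|_{L^2})\leq C_0\gamma^{-1/2}|y|_{L_\gamma^2(0,T)}.
\]
Taking $\gamma$ large, we conclude that $u=0$.
\end{proof}

\begin{thebibliography}{99}

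\bibitem{ACL}
F. Alabau-Boussouira, P. Cannarsa, and G. Leugering,
Control and stabilization of degenerate wave equations,
SIAM J. Control Optim., {\bf 55} (2017), 2052--2087.

\bibitem{DH}
C. M. Dafermos and W. J. Hrusa,
Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics,
Arch. Rational Mech. Anal., {\bf 87} (1985), 267--292.

\bibitem{EN}
K.-J. Engel and R. Nagel,
One-parameter semigroups for linear evolution equations,
Springer, 2000.

\bibitem{Hormander}
L. H\"ormander,
Lectures on nonlinear hyperbolic differential equations,
Springer, 1997.

\bibitem{IL}
T. Iguchi and D. Lannes,
Hyperbolic free boundary problems and applications to wave-structure interactions,
Indiana Univ. Math. J., {\bf 70} (2021), 353--464.

\bibitem{IT1}
T. Iguchi and M. Takayama,
A priori estimates for solutions to equations of motion of an inextensible hanging string,
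arXiv:2309.01400.

\bibitem{IT}
T. Iguchi and M. Takayama,
Well-posedness of the initial boundary value problem for degenerate hyperbolic systems with a localized term and its application to the linearized system for the motion of an inextensible hanging string,
Osaka J. Math., {\bf 62} (2025), 507--538.
Statement numbers refer to arXiv:2404.05292.

\bibitem{IT3}
T. Iguchi and M. Takayama,
Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string,
arXiv:2502.16904.

\bibitem{Kato}
T. Kato,
Abstract differential equations and nonlinear mixed problems,
Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1985.

\bibitem{LLT}
I. Lasiecka, J.-L. Lions, and R. Triggiani,
Non homogeneous boundary value problems for second order hyperbolic operators,
J. Math. Pures Appl., {\bf 65} (1986), 149--192.

\bibitem{LM}
J.-L. Lions and E. Magenes,
Non-homogeneous boundary value problems and applications, Vol.~I,
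Springer, 1972.

\bibitem{Preston}
S. C. Preston,
The motion of whips and chains,
J. Differential Equations, {\bf 251} (2011), 504--550.

\bibitem{RM}
J. B. Rauch and F. J. Massey III,
Differentiability of solutions to hyperbolic initial-boundary value problems,
Trans. Amer. Math. Soc., {\bf 189} (1974), 303--318.

\bibitem{Reeken}
M. Reeken,
Classical solutions of the chain equation I,
Math. Z., {\bf 165} (1979), 143--169.

\bibitem{Takayama}
M. Takayama,
Initial-boundary value problem for the degenerate hyperbolic equation of a hanging string,
Osaka J. Math., {\bf 55} (2018), 547--565.

\bibitem{YS}
D.-H. Yang and H. Sun,
Application of the shape design method to hidden regularity of degenerate hyperbolic equations with degenerate boundary,
arXiv:2608.17767.

\end{thebibliography}

\end{document}
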